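# Blow-up profiles to all orders for semilinear heat equations with gradient perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider solutions of $u_t=\Delta u+|u|^{p-1}u+h(u,\nabla u)$ that blow up with the stable profile. We construct one family of solutions of the unperturbed equation, indexed by polynomials, which approximates all of them, in every dimension, with an optimal error. For $h\equiv0$, any power of $T-t$ is reached with finitely many parameters. This classifies the singularities up to bounded functions, which was known only for $p\ge3$. We also show that, for $h\equiv0$, two such solutions coincide if their final profiles agree to infinite order at the blow-up point.

## 1. Introduction

### 1.1. Setting

Let $N\ge1$, $p>1$ and $(N-2)p<N+2$. We study
$$u_t=\Delta u+|u|^{p-1}u+h(u,\nabla u)\quad\text{in }\mathbb R^N, \tag{1.1}$$
where $h$ is locally Hölder continuous and
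$$|h(u,v)|\le C\big(1+|u|+|v|^{2/(p+1)}\big)^\gamma,\qquad 0\le\gamma<p. \tag{1.2}$$
The condition in [B] is $|h|\le C(1+|u|^{\gamma_1}+|v|^{\gamma_2})$ with $\gamma_1<p$ and $\gamma_2<2p/(p+1)$. It implies (1.2) with $\gamma=\max\{\gamma_1,(p+1)\gamma_2/2\}$. Put
$$\alpha=\frac1{p-1},\quad \beta=\frac p{p-1},\quad \kappa=\alpha^\alpha,\quad b=\frac{p-1}{4p},\quad \nu=\frac{p-\gamma}{p-1}.$$
**When $h\equiv0$, $\nu$ denotes an arbitrary positive number.** Let $\iota=1$ if $2\nu$ is an integer, and $\iota=0$ otherwise.

We place the singularity at $(0,T)$ and use the variables
$$\tau=T-t,\qquad y=x/\sqrt\tau,\qquad s=-\log\tau,\qquad w(y,s)=\tau^\alpha u(x,t).$$
The similarity form of a solution $U$ is written $W$. Let $f(z)=\kappa(1+b|z|^2)^{-\alpha}$.

**Definition.** $\mathcal S_h$ is the set of classical solutions of (1.1), defined on $\mathbb R^N\times[t_0,T)$ for some $t_0<T$, such that $w$ is bounded and, for every $R$, as $s\to\infty$,
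$$\sup_{|z|\le R}|w(z\sqrt s,s)-f(z)|\to0, \tag{1.3}$$
$$\sup_{|y|\le R}\Big|w-\kappa-\frac{\kappa}{4ps}(2N-|y|^2)\Big|=O\Big(\frac{\log s}{s^2}\Big). \tag{1.4}$$
$\mathcal S_h^*$ is the subset on which (1.3) holds with $R=\infty$.

The class $S_{0,T,h}$ of [B] is contained in $\mathcal S_h^*$, directly from its definition. The class $\mathbb B_{0,T}$ of [NZ] is contained in $\mathcal S_0$: see the introduction of [NZ] for (1.3)–(1.4), and [GMS] for the boundedness of $w$. By [BK, MZ], $\mathcal S_0^*$ is nonempty. Our proofs make no other use of the condition $(N-2)p<N+2$.

### 1.2. Best previously known results

We quote the estimates in the region $|x|\le K\sqrt{\tau|\log\tau|}$. Each has a counterpart outside it.

* **Fermanian Kammerer and Zaag [FZ]**, for $h\equiv0$ and $N=1$, approximate every solution by a dilate of one fixed solution, with error $O(\tau^{1/2-\alpha}|\log\tau|^{-3/2})$.
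* **Nguyen and Zaag [NZ]** obtain the same error for $h\equiv0$ and all $N$, using a family with $N(N+1)/2$ parameters. They ask whether the singularity can be described up to bounded functions, and their result does this for $p\ge3$.
* **Boughrara [B]** treats (1.1), for which solutions were constructed by Ebde and Zaag [EZ]. She compares $u$ with a fixed unperturbed solution. For $N\ge2$ the error is $O(\tau^{-\alpha}|\log\tau|^{-1})$. For $N=1$, after a dilation, it is
$$O\Big(\tau^{1/2-\alpha}|\log\tau|^{-3/2}+\tau^{\nu-\alpha}e^{C\sqrt{|\log\tau|}}\Big). \tag{1.5}$$

The gradient contribution to the exponent printed in [B] is too large by a factor of 2. Formula (1.5) uses the corrected exponent; see Remark 6.1.

Thus the known gain over the blow-up rate $\tau^{-\alpha}$ stops at the power $\tau^{1/2}$. For the perturbed equation with $N\ge2$, it is only logarithmic.

### 1.3. New results

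Set
$$d=\sqrt{\tau+|x|^2},\quad \ell=|\log d^2|,\quad L=\big|\log|x|^2\big|,\quad \omega(x)=\frac{b|x|^2}{L},\quad \Theta=\tau+\omega(x),$$
with $\omega(0)=0$. The estimates below hold for $(x,t)$ near $(0,T)$ with $t<T$. Constants and neighbourhoods may depend on the solutions.

For a homogeneous polynomial $Q$ of degree $n$, let $\widetilde Q=\sum_j(-\tau)^j\Delta^jQ/j!$. This is the caloric polynomial equal to $Q$ at $t=T$. We consider two possible behaviours of a difference of solutions:
$$u_1-u_2=\Theta^{-\beta}\ell^{-n}\big(\widetilde Q+O(d^n\ell^{-1/2})\big), \tag{A}$$
$$|u_1-u_2|\le C\,d^{2+2\nu}\ell^{\iota}\,\Theta^{-\beta}. \tag{B}$$
Let $\mathcal P$ be the space of real polynomials on $\mathbb R^N$ with no terms of degree 0 or 1.

**Theorem 1.** Fix $U_0\in\mathcal S_0^*$. It extends to a family $(U_P)_{P\in\mathcal P}$ in $\mathcal S_0^*$, independent of $h$, with the following properties.

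1. If $P\ne P'$, then $U_P-U_{P'}$ satisfies (A), where $Q$ is the lowest nonzero homogeneous part of $P-P'$.
2. For every $u\in\mathcal S_h$ there is a unique $P\in\mathcal P$ of degree less than $2+2\nu$ such that
$$|u-U_P|\le C\,d^{2+2\nu}\ell^\iota\,\Theta^{-\beta}. \tag{1.6}$$
3. For each $h$, every $P\in\mathcal P$ of degree less than $2+2\nu$ arises in this way from some $u\in\mathcal S_h^*$.
4. Estimate (1.6) is optimal, including the logarithm. For each $\gamma\in[0,p)$ there is a smooth $h$ satisfying (1.2) such that no $u\in\mathcal S_h$ and $U\in\mathcal S_0$ satisfy $u-U=o(d^{2+2\nu}\ell^\iota\Theta^{-\beta})$ as $d\to0$.

For $|x|\le R\sqrt\tau$, the error in (1.6) is $O(\tau^{\nu-\alpha}|\log\tau|^\iota)$. For $|x|\le K\sqrt{\tau|\log\tau|}$, it is $O(\tau^{\nu-\alpha}|\log\tau|^{1+\nu+\iota})$. Compared with (1.5), we remove the restriction $N=1$, the term $\tau^{1/2-\alpha}$, and the factor $e^{C\sqrt{|\log\tau|}}$. For $h\equiv0$, the exponent $\nu$ is arbitrarily large.

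**Corollary 2.** Suppose $h\equiv0$ or $\gamma<p-1$. Let $n_p$ be the largest integer less than $2p/(p-1)$. For each $u\in\mathcal S_h$ there is exactly one $P\in\mathcal P$ of degree at most $n_p$ such that $u-U_P$ is bounded near $(0,T)$. This difference tends to zero at $(0,T)$, and every such $P$ occurs. Thus the singularities, modulo bounded functions, are classified by
$$\binom{N+n_p}{N}-N-1$$
real parameters.

For $h\equiv0$ and $p\ge3$, this is the number $N(N+1)/2$ found in [NZ]. To my knowledge the range $1<p<3$ is new. It contains all subcritical exponents when $N\ge4$.

Theorem 1 rests on the following alternative, which gives an asymptotic formula in a full neighbourhood of the singularity.

**Theorem 3.** Let $h_1,h_2$ admit the same exponent $\nu$, and let $u_i\in\mathcal S_{h_i}$. Then either (A) holds for some integer $2\le n<2+2\nu$ and some $Q\ne0$, or (B) holds. The two cases exclude each other.

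The final profile $u_*(x)=\lim_{t\to T}u(x,t)$ exists for small $x\ne0$ (Section 2).

**Theorem 4.** Let $u_1,u_2\in\mathcal S_0$. Either $u_1\equiv u_2$ for $t$ near $T$, or (A) holds for some $n\ge2$ and $Q\ne0$. In particular, if $u_{1*}-u_{2*}=O(|x|^k)$ as $x\to0$ for every $k$, then $u_1\equiv u_2$ for $t$ near $T$.

Finally, we improve the explicit profile.

**Theorem 5.** Every $u\in\mathcal S_h$ satisfies $u=\kappa\Theta^{-\alpha}\big(1+O(\ell^{-1}\log\ell)\big)$. In particular,
$$u_*(x)=\left(\frac{8p\,|\log|x||}{(p-1)^2|x|^2}\right)^{\alpha}\Big(1+O\Big(\frac{\log L}{L}\Big)\Big).$$

The relative error in [B, Theorem 1] is $O(L^{-1/4})$. For related global profiles of radially decreasing solutions, see [S, CS].

**Methods and credit.** The use of an exact solution as a profile, and the search for a dominant Hermite mode of a difference, come from [FZ], building on [FK]. The no-blow-up step in Lemma 2.2 is a barrier version of the criterion of [GK]. Section 4 uses the Lyapunov–Perron method; its case $n=2$, $h\equiv0$ was obtained by a different method in [NZ]. Section 7 uses the Dirichlet quotient, as in [BT]. We use standard linear parabolic estimates and maximum principles without further reference.

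## 2. Pointwise estimates

Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\mathcal L=\Delta-\frac12y\cdot\nabla+1$. Equation (1.1) becomes
$$w_s=\mathcal Lw-\beta w+|w|^{p-1}w+F,\qquad F=e^{-\beta s}h\big(e^{\alpha s}w,e^{(\alpha+1/2)s}\nabla w\big). \tag{2.1}$$
The difference quotient of the power nonlinearity is
$$D(\xi_1,\xi_2)=p\int_0^1|\xi_2+\sigma(\xi_1-\xi_2)|^{p-1}\,d\sigma.$$

We redefine $\omega$ for $|x|\ge1/2$ to equal its value on $|x|=1/2$. Then $\sqrt\omega$ is bounded and Lipschitz. We use the following elementary facts, for large $s$.

* If $\sqrt\tau\le|x|\le1/2$, then $L\le s$, $|\ell-L|\le\log2$, $\Theta\le C|x|^2$, and $|\nabla^j\omega|\le C\omega|x|^{-j}$ for $j=1,2$.
* If $1\le|y|\le K\sqrt s$, then $L=s+O(\log s)$.
* For bounded $y$, we have $\ell=s+O(1)$ and $\Theta=\tau(1+O(1/s))$.
* Near $(0,T)$, we have $\Theta\ge c\,d^2/\ell$.

### 2.1. A priori bounds

**Lemma 2.1.** Let $0\le q<2$. Suppose $v\in C^{2,1}(\overline B_1\times[-1,0])$ satisfies $|v|\le M$ and $|v_t-\Delta v|\le M(1+|\nabla v|^q)$. Then $|\nabla v(0,0)|\le C(M,q,N)$.

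*Proof.* Let $\delta(x,t)=\min(1-|x|,\sqrt{1+t})$. Let $X$ maximize $\delta|\nabla v|$, and put $G=|\nabla v(X)|$. On the backward cylinder of radius $\delta(X)/2$ at $X$ we have $|\nabla v|\le2G$. The linear interior estimate gives
$$G\le C_0/\varrho+C\varrho(1+G^q),\qquad 0<\varrho\le\delta(X)/2.$$
Either $\delta(X)G\le4C_0$, or we may take $\varrho=2C_0/G$ and obtain $G^2\le C(1+G^q)$. In both cases $\delta(X)G\le C$. ∎

**Lemma 2.2.** Let $u\in\mathcal S_h$. For large $s$, $|\nabla w|\le C$ and $|F|\le Ce^{-\nu s}$ on $\mathbb R^N$. There is $r>0$ such that, for $|x|\le r$ and $t$ near $T$,
$$|u|\le C\Theta^{-\alpha},\qquad|\nabla u|\le C\Theta^{-\alpha-1/2},\qquad|h(u,\nabla u)|\le C\Theta^{\nu-\beta}. \tag{2.2}$$
Moreover, $w-f(y/\sqrt s)\to0$ uniformly on $|x|\le r$. If $u\in\mathcal S_h^*$, one can take $r=\infty$.

*Proof.* For $\lambda\le1$, the function $v(\xi,\sigma)=\lambda^{2\alpha}u(x+\lambda\xi,t+\lambda^2\sigma)$ satisfies
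$$|v_\sigma-\Delta v|\le|v|^p+C\big(1+|v|+|\nabla v|^{2/(p+1)}\big)^\gamma. \tag{2.3}$$
Since $2\gamma/(p+1)<2$, Lemma 2.1 with $\lambda^2=\tau$ bounds $\nabla w$. The bound on $F$ follows.

*Step 1: smallness.* Fix $\varepsilon>0$ with $(2\varepsilon)^{p-1}\le\alpha/4$. Fix $K$ such that $f(z)<\varepsilon/2$ for $|z|=K$. We claim that, for some $r_1>0$ and large $s$,
$$|w|\le\varepsilon\quad\text{if }|y|\ge K\sqrt s\text{ and }|x|\le r_1. \tag{2.4}$$
For $u\in\mathcal S_h^*$ this is immediate, with $r_1=\infty$.

In general, let $M=\sup|w|$ and let $k\ge2pM^{p-1}$ be a positive even integer. Put $\Phi=\varepsilon(1+|y|^k/R^k)$. Where $\Phi\le M$, we have
$$\Phi^p\le\varepsilon^p+\tfrac k2(\Phi-\varepsilon)=\varepsilon^p+\tfrac12y\cdot\nabla\Phi.$$
Also $\Delta\Phi\le CR^{-2}\Phi$. Hence, for $R$ large,
$$-\Delta\Phi+\tfrac12y\cdot\nabla\Phi+\alpha\Phi-\Phi^p\ge\alpha\varepsilon/4\quad\text{on }\{\Phi\le M\}.$$

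For small $x_0\ne0$, let $s_1$ be the large solution of $|x_0|e^{s_1/2}=K\sqrt{s_1}$. The function $w^{x_0}(y,s)=w(y+x_0e^{s/2},s)$ also solves (2.1). If $x_0$ is small, then $|F|<\alpha\varepsilon/4$ for $s\ge s_1$. Also $|w^{x_0}(s_1)|<\Phi$ by (1.3), since only the compact set $\{\Phi\le M\}$ needs checking. The strict inequality above excludes a first contact of $\pm w^{x_0}$ with $\Phi$. Evaluating at $y=0$ gives (2.4).

*Step 2: the bound on $u$.* Let $0<|x_0|<r_1/2$ and $\theta=\eta\,\omega(x_0)$, where $\eta$ is small and independent of $x_0$. Consider the cylinder $|x-x_0|\le\sqrt\theta$, $0<\tau\le\theta$. On it, $\omega(x)\ge\omega(x_0)/2\ge\tau/(2\eta)$. For small $\eta$ this forces $|y|\ge K\sqrt s$, so $|u|\le\varepsilon\tau^{-\alpha}$ there. Put
$$\bar u=2\varepsilon G^{-\alpha},\qquad G=\tau+\mu\theta\big(1-|x-x_0|^2/\theta\big)^2.$$
We have $|\Delta G|\le C\mu$ and $|\nabla G|^2\le16\mu G$. For small $\mu=\mu(N,p)$, it follows that $\bar u>|u|$ on the parabolic boundary and
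$$\bar u_t-\Delta\bar u-\bar u^p\ge\big(\alpha-C\mu-(2\varepsilon)^{p-1}\big)\bar u/G\ge\alpha\varepsilon G^{-\beta}.$$
On the other hand, $|h(\pm\bar u,\pm\nabla\bar u)|\le CG^{\nu-\beta}$. This is strictly smaller if $\eta$ is small, because $G\le2\theta$. A first contact is again impossible.

Thus $|u(x_0,t)|\le C\theta^{-\alpha}$ for $\tau\le\theta$. For $\tau\ge\theta$ we use $|u|\le M\tau^{-\alpha}$. Together these give the first bound in (2.2).

*Step 3.* Apply Lemma 2.1 and (2.3) with $\lambda=c\sqrt{\Theta(x,t)}$ and $c$ small. On the corresponding backward cylinder, $\Theta\ge\Theta(x,t)/4$. This gives the gradient bound, and the bound on $h$ follows from $\alpha\gamma=\beta-\nu$. Finally, $|w|\le C(1+\omega/\tau)^{-\alpha}$ and (1.3) give the uniform convergence. ∎

By (2.2) and interior Hölder estimates, $u_*(x)$ exists for $0<|x|<r$.

### 2.2. A first comparison lemma

Define
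$$m=\min\Big(1,\frac{\langle y\rangle^2}{s}\Big),\qquad \vartheta=\frac{b|y|^2}{s+b|y|^2},\qquad V_0=pf(y/\sqrt s)^{p-1}-\beta=-\beta\vartheta,$$
and let $\varepsilon_0=\frac12\min(\alpha,\frac18)$.

**Lemma 2.3.** There are $R_0,s_*,C$, depending only on $N$ and $p$, with the following property. Let $s_0\ge s_*$ and $0<r\le\infty$. Let $g$ be a continuous strong solution of
$$g_s=\mathcal Lg+Vg+F \tag{2.5}$$
in $\{s\ge s_0,\ |y|\le re^{s/2}\}$, bounded on bounded time intervals. Assume that:

* $V$ is bounded, $V\le V_0+\varepsilon_0$, and $|F|\le As^{-3/4}m$;
* $|g|\le As^{-3/4}m$ on each of the sets $\{s=s_0\}$, $\{|y|\le R_0\}$ and $\{|y|=re^{s/2}\}$.

Then $|g|\le CAs^{-5/8}m$.

*Proof.* Let $\Phi=s^{-5/8}\vartheta^{9/8}$. For $|y|\ge1$ we have $cs^{-3/4}m\le\Phi\le Cs^{-5/8}m$. Since $\frac12y\cdot\nabla\vartheta=\vartheta(1-\vartheta)$,
$$\frac{(\partial_s-\mathcal L-V)\Phi}{\Phi}\ge\frac18(1-\vartheta)+\alpha\vartheta-\varepsilon_0-\frac Cs-\frac C{|y|^2}\ge\frac{\varepsilon_0}2$$
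for $|y|\ge R_0$ and $s\ge s_*$. The maximum principle gives $|g|\le CA\Phi$ on $|y|\ge R_0$. If $r=\infty$, first add a small multiple of $e^{C's}\langle y\rangle^2$ to the barrier, with $C'$ large, and then let that multiple tend to zero. ∎

Let $\varphi=f(y/\sqrt s)+a_0/s$, where $a_0=N\kappa/(2p)$. With $z=y/\sqrt s$, the residual $\mathcal L\varphi-\beta\varphi+\varphi^p-\varphi_s$ equals
$$\frac1s\Big(\Delta f+\frac12z\cdot\nabla f-\alpha a_0\Big)+\Big(f+\frac{a_0}s\Big)^p-f^p+\frac{a_0}{s^2}.$$
This is $O(m/s)$, because $f$ is even, $\Delta f(0)=-a_0$ and $pf(0)^{p-1}-\alpha=1$.

For $u\in\mathcal S_h$, apply Lemma 2.3 to $g=w-\varphi$ and $V=D(w,\varphi)-\beta$. The hypotheses follow from (1.4) and Lemma 2.2; on $|x|=r$ we have $g=O(1/s)$. We obtain
$$|w-\varphi|\le Cs^{-5/8}m\quad\text{for }|x|\le r, \tag{2.6}$$
with $r=\infty$ if $u\in\mathcal S_h^*$.

Call a potential $V$ *admissible* if $V(y,s)$ is an average of numbers $p|\xi|^{p-1}-\beta$, where $|\xi|\le C$ everywhere and $|\xi-\varphi|\le Cs^{-1/2}m$ for $|x|\le r$. With $\delta=\frac12\min(1,p-1)$, an admissible potential satisfies
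$$|V-V_0|\le Cs^{-1/2-\delta}\langle y\rangle,\qquad|V|\le C\min\big(1,s^{-1/2}\langle y\rangle\big), \tag{2.7}$$
$$\Big|V-\frac{2N-|y|^2}{4s}\Big|\le Cs^{-3/2}\langle y\rangle^4. \tag{2.8}$$
Indeed, for $|y|\le\sqrt s$ the numbers $\xi$ stay away from zero, and Taylor's formula applies. For $|y|\ge\sqrt s$, only the first inequality needs more than the boundedness of $V$. It follows from the Hölder continuity of $|\xi|^{p-1}$ when $|x|\le r$, and from $|y|\ge re^{s/2}$ otherwise.

### 2.3. A comparison lemma without loss

The next lemma carries an estimate from bounded $y$ to a full neighbourhood of the singularity.

**Lemma 2.4.** Let $r\le1/2$ and $\psi=|x|^kL^j(\log L)^i$, with real exponents. On $\Omega=\{\sqrt\tau\le|x|\le r\}$, for $t$ near $T$, assume that $0\le a\le M/\Theta$ and that
$$a\le\frac\beta\Theta+\frac{M}{\tau\sqrt s}\quad\text{when }|y|\le\sqrt s.$$
Let $z\in C^{2,1}(\Omega)$ satisfy
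$$|z_t-\Delta z-az|\le C\psi\Theta^{-\beta}\Big(\frac1{|x|^2}+\frac1{L^{1/4}\Theta}\Big). \tag{2.9}$$
Suppose that $z$ is bounded on $|x|=r$, and that $z=O(\psi\Theta^{-\beta})$ on $1\le|y|\le R$ for every $R$. Then $z=O(\psi\Theta^{-\beta})$ on $\Omega$ for $t$ near $T$.

*Proof.* Let $A=M(1+1/b)$ and
$$\Psi=\psi\,\Theta^{-\beta}\exp\Big(-\frac{A\tau}\Theta-|y|^{-1/2}\Big).$$
On $\Omega$, this function is comparable to $\psi\Theta^{-\beta}$. It satisfies
$$\frac{\Psi_t}\Psi=\frac\beta\Theta+\frac{A\omega}{\Theta^2}+\frac1{4\tau|y|^{1/2}},\qquad\frac{|\Delta\Psi|}\Psi\le\frac C{|x|^2}=\frac C{\tau|y|^2}.$$
If $|y|\ge\sqrt s$, then $\omega\ge b\tau$, so $a\le A\omega/\Theta^2$. If $|y|\le\sqrt s$, then $a\le\beta/\Theta+M/(\tau|y|)$. Therefore, for $R$ large,
$$(\partial_t-\Delta-a)\Psi\ge\frac{\Psi}{8\tau|y|^{1/2}}\quad\text{when }|y|\ge R.$$

Now $|x|^2\ge\tau|y|^{1/2}$ and $\Theta=\tau(1+b|y|^2/L)\ge c\,\tau|y|^{1/2}L^{-1/4}$. So the right side of (2.9) is at most $C\Psi/(\tau|y|^{1/2})$. A large multiple of $\Psi$ also dominates $|z|$ on $|y|=R$, on $|x|=r$, and at a fixed initial time. The maximum principle, applied up to any time before $T$, concludes the proof. ∎

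### 2.4. Proof of Theorem 5

For $|y|\le1$ the assertion follows from (1.4). On $\Omega$, with $r$ small, define
$$\bar u=\kappa\,\Xi^{-\alpha},\qquad \Xi=\Theta+\Xi_1,\qquad\Xi_1=-\frac{2Nb\tau}L+\frac\omega L\log\frac\Theta{|x|^2}.$$
Since $b/L\le\Theta/|x|^2\le C$, we have
$$|\Xi_1|\le C\Theta\frac{\log L}L,\qquad|\nabla^j\Xi_1|\le C|x|^{2-j}\frac{\log L}{L^2}\quad(j=1,2).$$
Using $4b\beta=1$, we find
$$\Xi_\tau=1-\frac{2Nb}L+\frac\omega{L\Theta},\qquad\Delta\Xi=\frac{2Nb}L+O\Big(\frac{\log L}{L^2}\Big),\qquad\beta\frac{|\nabla\Xi|^2}\Xi=\frac\omega{L\Theta}+O\Big(\frac{\log L}{L^2}\Big).$$
Consequently,
$$\bar u_t-\Delta\bar u-\bar u^p=\alpha\kappa\,\Xi^{-\beta}\Big(\Xi_\tau+\Delta\Xi-\beta\frac{|\nabla\Xi|^2}\Xi-1\Big)=O\Big(\Theta^{-\beta}\frac{\log L}{L^2}\Big).$$

We apply Lemma 2.4 with $z=u-\bar u$, $a=D(u,\bar u)$ and $\psi=|x|^2L^{-2}\log L$. By (2.2), inequality (2.9) holds and $a\le C/\Theta$. For $1\le|y|\le\sqrt s$, both $\tau^\alpha u$ and $\tau^\alpha\bar u$ equal $\kappa(\Theta/\tau)^{-\alpha}+O(s^{-1/2})$, by (2.6). This gives the second condition on $a$. For $1\le|y|\le R$,
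$$\Xi/\tau=1+b(|y|^2-2N)/s+O(s^{-2}).$$
Since $\alpha b=1/(4p)$, (1.4) gives $z=O(\tau^{-\alpha}s^{-2}\log s)$ there, as required.

Hence $|u-\bar u|\le C\psi\Theta^{-\beta}\le C\Theta^{-\alpha}L^{-1}\log L$. Together with the bound on $\Xi_1$, this proves the theorem. ∎

## 3. The difference of two solutions

Let $\|\cdot\|$ be the norm of $L^2_\rho$, where $\rho=(4\pi)^{-N/2}e^{-|y|^2/4}$. Let $\|g\|_1^2=\|g\|^2+\|\nabla g\|^2$. We recall the Gaussian inequality $\|\langle y\rangle g\|\le C\|g\|_1$.

The operator $\mathcal L$ is self-adjoint, with eigenvalues $\lambda_n=1-n/2$. Its eigenspace $E_n$ consists of the polynomials $H_Q=e^{-\Delta}Q$ with $Q$ homogeneous of degree $n$. Note that $\widetilde Q=\tau^{n/2}H_Q(y)$. Let $\Pi_n$ be the orthogonal projection on $E_n$, and put
$$e_n(s)=e^{\lambda_ns}s^{-n}.$$

The one-dimensional Hermite polynomials satisfy $y^2h_k=h_{k+2}+(4k+2)h_k+4k(k-1)h_{k-2}$. Hence $\Pi_n|y|^2\Pi_n=(4n+2N)\Pi_n$. For admissible $V$, (2.7) and (2.8) therefore give
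$$\|Vg\|\le\frac C{\sqrt s}\|g\|_1,\qquad\|V\Pi_{\le n}\|+\|\Pi_{\le n}V\|\le\frac Cs,\qquad\Big\|\Pi_nV\Pi_n+\frac ns\Pi_n\Big\|\le\frac C{s^{3/2}}. \tag{3.1}$$
The last two bounds are in operator norm, with constants depending on $n$.

**Proposition 3.1.** Let $g$ be a bounded solution of (2.5) on $\mathbb R^N\times[s_0,\infty)$, with $V$ admissible and $|F|\le Ce^{-\nu s}$. Then one of the following holds:

* **(a)** $\|g-e_nH\|=O(s^{-1/2}e_n)$ for some $2\le n<2+2\nu$ and some $H\in E_n\setminus\{0\}$;
* **(b)** $\|g\|=O(s^\iota e^{-\nu s})$.

*Proof.* By linear regularity, $g\in H^1_{\rm loc}(L^2_\rho)\cap L^2_{\rm loc}(\operatorname{Dom}\mathcal L)$ for $s>s_0$. The differential inequalities below hold almost everywhere, for large $s$.

Consider the statement
$$(I_n):\qquad\nu+\lambda_n>-\tfrac12\quad\text{and}\quad\|g\|=O(e^{(\lambda_n+\eta)s})\ \text{ for some }\eta<\tfrac12.$$
It holds for $n=2$ and fails for large $n$. It suffices to show that $(I_n)$, with $n\ge2$, implies (a), (b) or $(I_{n+1})$.

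Let $\mu=\min(\nu+\lambda_n,\frac14)$, and fix $\theta,\theta_1$ with $\max(\eta,|\mu|)<\theta<\theta_1<\frac12$. Put $G=e^{-\lambda_ns}g$. Let $X,Y,Z$ be the norms of $\Pi_{<n}G$, $\Pi_nG$, $\Pi_{>n}G$. By (3.1),
$$X'\ge\theta_1X-\frac Cs(Y+Z)-Ce^{-\mu s},\qquad Z'\le-\theta_1Z+\frac Cs(X+Y)+Ce^{-\mu s}, \tag{3.2}$$
$$\Big\|(\Pi_nG)'+\frac ns\Pi_nG\Big\|\le\frac C{s^{3/2}}Y+\frac Cs(X+Z)+Ce^{-\mu s}. \tag{3.3}$$
For $Z$ we used that, on the range of $\Pi_{>n}$, the quadratic form of $\lambda_n-\mathcal L$ dominates both $\frac12\|\cdot\|^2$ and $c_n\|\cdot\|_1^2$. It therefore absorbs the form of $V$.

These inequalities give $(Y+Z)'\le Cs^{-1}(X+Y+Z)+Ce^{-\mu s}$. Thus, for $B$ large and then $s$ large, the function $\xi=X-Bs^{-1}(Y+Z)$ satisfies
$$\xi'\ge\theta\xi-Ce^{-\mu s}.$$
By $(I_n)$, $e^{-\theta s}\xi\to0$. Integrating from $s$ to infinity gives $\xi\le Ce^{-\mu s}$.

Insert this bound on $X$ in (3.2) and (3.3). For $B'$ large, the function $\zeta=Z-B's^{-1}Y$ then satisfies $\zeta'\le-\theta\zeta+Ce^{-\mu s}$ for large $s$. Hence $\zeta\le Ce^{-\mu s}$. We have shown that
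$$X+Z\le\frac CsY+Ce^{-\mu s}. \tag{3.4}$$

By (3.3) and (3.4), the function $K=s^n\Pi_nG$ satisfies
$$\|K'\|\le Cs^{-3/2}\|K\|+Cs^ne^{-\mu s}. \tag{3.5}$$
Gronwall's lemma gives $\|K(s)\|\le C+C\int_{1}^s\sigma^ne^{-\mu\sigma}d\sigma$. There are three cases.

If $\mu<0$, then $\|G\|\le Ce^{-\mu s}$, so (b) holds.

If $\mu=0$, then $2\nu=n-2$ and $\|G\|\le Cs$, so (b) holds.

If $\mu>0$, then $n<2+2\nu$ and $K=H+O(s^{-1/2})$ for some $H\in E_n$. When $H\ne0$, (3.4) gives (a). When $H=0$, let $K^*(s)=\sup_{\sigma\ge s}\|K(\sigma)\|$. Integrating (3.5) to infinity gives $K^*\le Cs^{-1/2}K^*+Cs^ne^{-\mu s}$. Thus $\|G\|\le Ce^{-\mu s}$, and $(I_{n+1})$ holds with $\eta=\frac12-\mu$. ∎

**Proof of Theorem 3.** The difference $g=w_1-w_2$ solves (2.5) with $V=D(w_1,w_2)-\beta$, which is admissible by (2.6). So Proposition 3.1 applies. We show that (a) with $H=H_Q$ implies (A), and that (b) implies (B). Restricting to bounded $y$ shows that the two cases are exclusive.

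On $\Omega$, put $a=D(u_1,u_2)$. Theorem 5 and (2.2) give
$$a=\frac\beta\Theta+O\Big(\frac{\log L}{L\Theta}\Big),\qquad|(\partial_t-\Delta-a)(u_1-u_2)|\le C|x|^{2\nu}\Theta^{-\beta}. \tag{3.6}$$
In particular, $a$ satisfies the hypotheses of Lemma 2.4.

In case (b), interior estimates give $g=O(s^\iota e^{-\nu s})$ for bounded $y$. Lemma 2.4 with $\psi=|x|^{2+2\nu}L^\iota$ yields (B).

In case (a), for bounded $y$,
$$(\partial_s-\mathcal L-V)(g-e_nH)=F+(V+n/s)e_nH=O(e_n/s).$$
Interior estimates give $g-e_nH=O(s^{-1/2}e_n)$ there. Since $\tau^{-\alpha}e_nH_Q=\tau^{-\beta}s^{-n}\widetilde Q$, this proves (A) for bounded $y$.

On $\Omega$, put $\Gamma=L^{-n}\Theta^{-\beta}$. Then $\Gamma_t=\beta\Gamma/\Theta$ and, for $j=1,2$,
$$|\nabla^j\Gamma|\le C\Gamma|x|^{-j}\Big(\frac1L+\frac\omega\Theta\Big)\le C\Gamma\frac{|x|^{2-j}}{L\Theta}.$$
Since $\widetilde Q$ is caloric, (3.6) gives
$$|(\partial_t-\Delta-a)(\Gamma\widetilde Q)|\le C|x|^n\,\Gamma\,\frac{\log L}{L\Theta}.$$
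As $n<2+2\nu$, the function $z=u_1-u_2-\Gamma\widetilde Q$ satisfies (2.9) with $\psi=|x|^nL^{-n-1/2}$. Lemma 2.4 and $|\ell-L|\le\log2$ now give (A). ∎

## 4. Every mode occurs

**Proposition 4.1.** Let $U\in\mathcal S_0^*$, let $h$ satisfy (1.2), let $2\le n<2+2\nu$, and let $H\in E_n$. There is $u\in\mathcal S_h^*$ such that
$$\|w-W-e_nH\|=O(s^{-1/2}e_n). \tag{4.1}$$
For $h\equiv0$, every $n\ge2$ is allowed.

*Proof.* We work on $s\ge s_0$ with $s_0$ large. Constants may depend on $U,h,n,H$, but not on $s_0$.

*Step 1: truncation.* Let $[\eta]$ be the point of the interval $[-s^{-1/2}m,\,s^{-1/2}m]$ closest to $\eta$. Define
$$\mathcal N(\xi)=\mathcal N(\xi;y,s)=\int_0^\xi\big(p\,|W+[\eta]|^{p-1}-\beta\big)\,d\eta.$$
By (2.6) with $r=\infty$, every difference quotient of $\mathcal N$ is admissible, with uniform constants. It is also at most $V_0+\varepsilon_0$ if $s_0$ is large.

Let $\mathcal K$ be the set of continuous functions $F$ on $\mathbb R^N\times[s_0,\infty)$ with $|F|\le s^{-2}e_n$. For a given $F\in\mathcal K$ we solve
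$$g_s=\mathcal Lg+\mathcal N(g)+F. \tag{4.2}$$
If $|g|\le s^{-1/2}m$, then $W+g$ solves the first equation of (2.1) with this $F$.

To obtain bounded initial data, let $\chi(y)=\chi_0(y/\log s_0)$, where $\chi_0\in C_c^\infty$ equals 1 on the unit ball. On polynomials of degree at most $n$, the map $M:P\mapsto\Pi_{\le n}(\chi P)$ equals $I+O(s_0^{-1})$. Set $JP=\chi M^{-1}P$. Then
$$\Pi_{\le n}JP=P,\qquad\|JP-P\|_1\le Cs_0^{-1}\|P\|,\qquad\|JP\|_{C^2}\le C(\log s_0)^n\|P\|. \tag{4.3}$$

*Step 2: contraction.* Consider the Banach space of functions $g\in C([s_0,\infty);H^1_\rho)$ with finite norm
$$\|g\|_{\mathcal X}=\sup_{s\ge s_0}e_n^{-1}\big(\|\Pi_ng\|+s^{1/2}\|g-\Pi_ng\|_1\big).$$
With $S=\mathcal N(g)+F$, define $\hat g$ successively by
$$\Pi_j\hat g(s)=-\int_s^\infty e^{\lambda_j(s-\sigma)}\Pi_jS(\sigma)\,d\sigma\qquad(j<n),$$
$$\Pi_n\hat g(s)=e_n(s)\Big(H-\int_s^\infty e_n(\sigma)^{-1}\,\Pi_n\Big(S(\sigma)+\frac n\sigma g(\sigma)\Big)\,d\sigma\Big),$$
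$$\Pi_{>n}\hat g(s)=e^{(s-s_0)\mathcal L}\,\Pi_{>n}J\,\Pi_{\le n}\hat g(s_0)+\int_{s_0}^se^{(s-\sigma)\mathcal L}\Pi_{>n}S(\sigma)\,d\sigma.$$

For two pairs $(g_1,F_1)$ and $(g_2,F_2)$, put
$$\mathcal D=\|g_1-g_2\|_{\mathcal X}+\sup_s s^{3/2}e_n^{-1}\|F_1-F_2\|.$$
By (3.1),
$$\|S_1-S_2\|\le C\mathcal D\,s^{-1}e_n,\qquad\Big\|\Pi_n\Big(S_1-S_2+\frac ns(g_1-g_2)\Big)\Big\|\le C\mathcal D\,s^{-3/2}e_n.$$
We have $\lambda_j\ge\lambda_n+\frac12$ for $j<n$, and
$$\|e^{\sigma\mathcal L}\Pi_{>n}\|_{L^2_\rho\to H^1_\rho}\le C(1+\sigma^{-1/2})e^{(\lambda_n-1/2)\sigma}.$$
On $H^1_\rho$, the same operator has norm at most $e^{(\lambda_n-1/2)\sigma}$. Using also (4.3), and $s/\sigma\le1+|s-\sigma|$ for $s,\sigma\ge1$, we obtain
$$\|\Pi_n(\hat g_1-\hat g_2)\|\le C\mathcal D\,s^{-1/2}e_n,\qquad\|(I-\Pi_n)(\hat g_1-\hat g_2)\|_1\le C\mathcal D\,s^{-1}e_n. \tag{4.4}$$
Thus $\|\hat g_1-\hat g_2\|_{\mathcal X}\le Cs_0^{-1/2}\mathcal D$. For $(g,F)=(0,0)$ we have $\|\hat g-e_nH\|_1\le Ce_n/s$.

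For large $s_0$, each $F\in\mathcal K$ therefore determines a unique fixed point $g_F$. By (4.4),
$$\|g_F-e_nH\|\le Cs^{-1/2}e_n,\qquad\|g_{F_1}-g_{F_2}\|_{\mathcal X}\le\sup_s s^{3/2}e_n^{-1}\|F_1-F_2\|. \tag{4.5}$$

*Step 3: removal of the truncation.* The fixed point is a mild solution of (4.2) with initial datum $J\Pi_{\le n}g_F(s_0)$. Since $e_n\le s^{-2}$, this datum has $C^2$ norm at most $Cs_0^{-2}(\log s_0)^n$.

The function $\mathcal N$ is uniformly Lipschitz and $\mathcal N(0)=0$. So the Cauchy problem for (4.2) is globally and uniquely solvable both in $L^\infty$ and in $L^2_\rho$. It follows that $g_F$ is a strong solution, is bounded on bounded time intervals, and satisfies $|g_F|\le Cs_0^{-7/4}$ for $s\le s_0+1$.

For $s\ge s_0+1$, (4.5) and interior estimates give
$$|g_F|\le C_Rs^{-2}\quad\text{on }|y|\le R. \tag{4.6}$$
Since $m\ge1/s$, Lemma 2.3 applies with $r=\infty$ and with $A$ independent of $s_0$ and $F$. For large $s_0$ it gives
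$$|g_F|\le Cs^{-5/8}m\le s^{-1/2}m. \tag{4.7}$$
So the truncation is inactive.

*Step 4: the perturbation.* If $h\equiv0$, take $F=0$. Otherwise we use Mehler's formula, which gives
$$\|\nabla e^{\sigma\mathcal L}\phi\|_\infty\le C\min\big(\sigma^{-1/2}\|\phi\|_\infty,\|\nabla\phi\|_\infty\big),\qquad 0<\sigma\le1.$$
By Duhamel's formula on intervals of length at most one, $|\nabla g_F|\le C$. Put $w_F=W+g_F$ and
$$\mathcal F(F)=e^{-\beta s}h\big(e^{\alpha s}w_F,e^{(\alpha+1/2)s}\nabla w_F\big).$$
Since $\lambda_n>-\nu$, we have $|\mathcal F(F)|\le Ce^{-\nu s}\le s^{-2}e_n$ for large $s_0$. Thus $\mathcal F$ maps $\mathcal K$ into itself.

The set $\mathcal K$ is closed and convex for the topology of locally uniform convergence. Local $W^{2,1}_q$ estimates up to $s=s_0$ show that $g_F$ and $\nabla g_F$ are locally Hölder continuous, uniformly in $F$. Hence $\mathcal F(\mathcal K)$ is relatively compact.

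If $F_k\to F$ in $\mathcal K$, then $\sup_s s^{3/2}e_n^{-1}\|F_k-F\|\to0$. Indeed, the expression is at most $2s^{-1/2}$, and it tends to zero uniformly on bounded time intervals. By (4.5) and the Hölder bounds, $\mathcal F$ is continuous.

The Schauder–Tychonoff theorem gives $F=\mathcal F(F)$. This $F$ is locally Hölder continuous, so $w=W+g_F$ is a classical solution of (2.1) for $s>s_0$. By (4.6) and (4.7), the corresponding $u$ lies in $\mathcal S_h^*$. Finally, (4.5) gives (4.1). ∎

## 5. The family of profiles

**Proof of Theorem 1, parts 1–3.** Define $U_P$ by induction on the degree, starting from $U_0$. If $P\ne0$ has degree $n$, write $P=P_{<n}+P_n$ with $P_n$ homogeneous. Let $U_P$ be a solution given by Proposition 4.1 with $h\equiv0$, $U=U_{P_{<n}}$ and $H=H_{P_n}$.

Since $e_k=o(e_n)$ for $k>n$, every $P\in\mathcal P$ and every $n\ge2$ satisfy
$$W_P-W_{P_{<n}}=e_n\big(H_{P_n}+o(1)\big)\quad\text{in }L^2_\rho. \tag{5.1}$$

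*Part 1.* Let $Q$, of degree $n$, be the lowest nonzero homogeneous part of $P-P'$. By (5.1), $W_P-W_{P'}=e_n(H_Q+o(1))$. Take $\nu$ large. Case (a) of Proposition 3.1 must then hold with this $n$ and $H_Q$, and the proof of Theorem 3 gives (A).

*Part 2.* Apply Proposition 3.1 to $w-W_0$. In case (b), take $P=0$. In case (a), we obtain $n_1$ and $H_{Q_1}$, and (5.1) gives $\|w-W_{Q_1}\|=o(e_{n_1})$.

Apply the proposition again, to $w-W_{Q_1}$. Either (b) holds, or we obtain $n_2>n_1$ and $Q_2$ with $\|w-W_{Q_1+Q_2}\|=o(e_{n_2})$. The degrees increase and stay below $2+2\nu$. After finitely many steps we reach case (b), which gives (1.6). Uniqueness follows from part 1 and the exclusiveness in Theorem 3.

*Part 3.* Let $n$ be the largest integer less than $2+2\nu$. Apply Proposition 4.1 with the given $h$, with $U=U_P$ and with $H=0$. Then $\|w-W_P\|=o(e_n)$, which excludes case (a). Hence (1.6) holds. ∎

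**Proof of Corollary 2.** We may assume $2+2\nu>2\beta$. This is equivalent to $\gamma<p-1$, and it can be arranged if $h\equiv0$. Since $\Theta\ge cd^2/\ell$, the right side of (B) tends to zero.

If $n\ge2\beta$, the right side of (A) is $O(d^{n-2\beta}\ell^{\beta-n})$, so it also tends to zero. If $n<2\beta$ and $Q\ne0$, it is unbounded along $x=y\sqrt\tau$ whenever $H_Q(y)\ne0$.

Now truncate the polynomial of Theorem 1(2) at degree $n_p$. Theorem 1(1) gives convergence and uniqueness, and Theorem 1(3) shows that every $P$ occurs. ∎

**Remark 5.1 (the comparison solutions of [B]).** Theorem 3 also improves both estimates of [B] with no change of comparison solution. In every dimension it gives
$$|u-U_0|\le Cd^2\ell^{-2}\Theta^{-\beta}\le C\Theta^{-\alpha}/\ell.$$

Now let $N=1$. The dilate $U^\lambda=\lambda^{2\alpha}U_0(\lambda x,T-\lambda^2\tau)$ has similarity form $W^\lambda(y,s)=W_0(y,s-2\log\lambda)$. The function $v=W_0-\kappa$ solves $v_s=\mathcal Lv+\frac p{2\kappa}v^2+O(|v|^3)$. By (2.6) and $\Pi_2[(y^2-2)^2]=8(y^2-2)$,
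$$(\Pi_2W_0)'=\frac\kappa{4ps^2}(y^2-2)+o(s^{-2}).$$
By Proposition 3.1, $s^2\Pi_2(w-W_0)$ converges. We can therefore choose $\lambda$ so that $\Pi_2(w-W^\lambda)=o(s^{-2})$. This excludes $n=2$, and Theorem 3 gives
$$|u-U^\lambda|\le C\Theta^{-\beta}\big(d^3\ell^{-3}+d^{2+2\nu}\ell^\iota\big).$$

## 6. Optimality

**Proof of Theorem 1, part 4.** Let $u\in\mathcal S_h$, $U\in\mathcal S_0$ and $g=w-W$. Fix a nonzero, nonnegative $\chi\in C_c^\infty(\{1<|y|<2\})$. Testing (2.5) against $\chi$ gives
$$\Big|\int_s^{s+1}\!\!\int F\chi\,dy\,d\sigma\Big|\le C\sup_{1\le|y|\le2,\ s\le\sigma\le s+1}|g(y,\sigma)|. \tag{6.1}$$

*Case $\iota=0$.* Take $h=(1+u^2)^{\gamma/2}$. Then $e^{\nu s}F\to\kappa^\gamma$ locally uniformly. By (6.1), $g$ is not $o(e^{-\nu s})$ on $1\le|y|\le2$. This proves the assertion.

*Case $\iota=1$.* Put $n=2+2\nu$, so that $\lambda_n=-\nu$. Choose $\phi\in C_c^\infty(\mathbb R^N)$ with $\Pi_n\phi\ne0$. Choose a smooth function $\zeta$ equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. Set
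$$h(u,v)=\zeta(u)\,u^\gamma\,\phi\big(-2p\sqrt{p-1}\;u^{-(p+1)/2}\,v\log u\big),$$
with $h=0$ for $u\le1$. This function is smooth and satisfies (1.2).

By (1.4) and the interior gradient estimate for $w-\varphi$,
$$s\nabla w\to-\frac\kappa{2p}\,y\quad\text{locally uniformly}. \tag{6.2}$$
Also $u^{-(p+1)/2}\nabla u=w^{-(p+1)/2}\nabla w$, and $\log u=\alpha s+O(1)$ for bounded $y$. So the argument of $\phi$ tends to $y$. By dominated convergence, $e^{\nu s}F\to\kappa^\gamma\phi$ in $L^2_\rho$.

Suppose that $u-U=o(d^{2+2\nu}\ell\,\Theta^{-\beta})$. Then $|g|\le o(1)\,se^{-\nu s}\langle y\rangle^n$ for $|y|\le s$. Since $g$ is bounded, it follows that $\|g\|=o(se^{-\nu s})$. By (3.1),
$$(e^{\nu s}\Pi_ng)'=e^{\nu s}\Pi_n(Vg+F)\to\kappa^\gamma\Pi_n\phi\ne0.$$
Integration gives $\|g\|\ge cse^{-\nu s}$, a contradiction. ∎

**Remark 6.1 (the exponent in [B]).** Take $N=1$ and $h=|v|^q$ with $1<q<2p/(p+1)$. Then
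$$\nu=\frac{2p-q(p+1)}{2(p-1)}<\frac12,\qquad F=e^{-\nu s}|\nabla w|^q.$$
The limit (6.2) holds for every $h$. With (6.1), it shows that the supremum in (6.1) is at least $cs^{-q}e^{-\nu s}$, whatever $U\in\mathcal S_0$ is chosen.

For this $h$, the exponent printed in [B, Theorem 2] is $2\nu$. It would bound the same supremum by $Ce^{-(\min(1/2,2\nu)-\varepsilon)s}$ for every $\varepsilon>0$, which is impossible. So the correction made in (1.5) is necessary.

## 7. Rigidity

**Proof of Theorem 4.** Suppose that $u_1$ and $u_2$ do not coincide near $T$. By forward uniqueness, $g(s)=w_1(s)-w_2(s)$ is nonzero for every large $s$. It solves $g_s=\mathcal Lg+Vg$ with $V$ admissible. Put
$$\mathcal A(s)=2-\mathcal L-V_0,\qquad B=V-V_0,\qquad\Lambda(s)=\frac{\langle\mathcal Ag,g\rangle}{\|g\|^2},$$
where the inner product is that of $L^2_\rho$. Since $V_0\le0$, we have $\|g\|_1^2\le\Lambda\|g\|^2$.

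Now $g_s=-\mathcal Ag+2g+Bg$ and $\langle(\mathcal A-\Lambda)g,g\rangle=0$. Since $\partial_sV_0\ge0$,
$$\|g\|^2\Lambda'=-\langle(\partial_sV_0)g,g\rangle-2\|(\mathcal A-\Lambda)g\|^2+2\langle(\mathcal A-\Lambda)g,Bg\rangle\le\tfrac12\|Bg\|^2.$$
By (2.7) and the Gaussian inequality, $\Lambda'\le Cs^{-1-2\delta}\Lambda$. Hence $\Lambda$ is bounded.

Since $B$ is bounded, $(\log\|g\|)'\ge-\Lambda-C$. Thus $\|g\|\ge ce^{-C_1s}$ for some $C_1$. Choose $\nu>C_1$. Case (b) of Proposition 3.1 is then impossible, so (A) holds with some $Q\ne0$.

Letting $t\to T$ in (A) gives
$$u_{1*}(x)-u_{2*}(x)=\omega^{-\beta}L^{-n}\big(Q(x)+O(|x|^nL^{-1/2})\big).$$
This does not vanish to infinite order along any ray on which $Q\ne0$. ∎
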